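\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Majorana Edge Modes with Arbitrary Gain and Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Kitaev chain with hopping $T$, pairing $\Delta$, chemical potential $\mu$ and an arbitrary profile of gain and loss. We prove that Majorana zero modes exist, without $\mathcal{PT}$ symmetry, whenever the root mean square of the profile is below $2\min(T,\Delta)\sqrt{1-\mu^2/4T^2}$, and that this threshold is sharp. We also prove that weak gain and loss of nonzero mean square make the bulk spectrum complex, however they are arranged: away from two surfaces in parameter space, the mean growth rate is at least a constant times the mean square. If $\Delta=T$ or $\mu=0$, the spectrum is complex at any strength.
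\end{abstract}
\maketitle

\section{Introduction}

Gain and loss need not lead to complex energies. Bender and Boettcher found real spectra for non-Hermitian Hamiltonians with parity-time ($\mathcal{PT}$) symmetry \cite{bender}, and the transition to complex energies was later observed in coupled waveguides \cite{ruter}. In a lattice, the threshold of this transition depends on how gain and loss are arranged. A dimerized array can keep a real spectrum together with a topological bound state \cite{weimann}. For a uniform tight-binding chain, Luck found thresholds that fall as a power of the length for periodic and random arrangements \cite{luck}.

The Kitaev chain is the simplest superconductor with Majorana zero modes \cite{kitaev}. It has been studied with gain and loss at the two ends \cite{wang,kawabata} and at one pair of interior sites \cite{agarwal}. Yuce distributed gain and loss over the whole interior \cite{yuce}. He showed that zero modes survive any balanced profile at the point $\mu=0$, $\Delta=T$. For $\mu\neq0$ he found numerically that an alternating chain of twelve sites has zero modes and a real spectrum over a range of parameters. Later work treated other periodic and quasiperiodic potentials \cite{zeng,jiang}. Menke and Hirschmann obtained the phase boundary $\mu^2+g^2=4T^2$ for alternating gain and loss of strength $g$ \cite{menke}. Ardonne and Kurasov determined when the uniform chain with complex parameters has a zero mode \cite{ardonne}. Klett et al.\ observed that the topological region depends on the profile and that bulk states are responsible for complex energies \cite{klett}. Away from the point $\mu=0$, $\Delta=T$, all these results concern particular families of profiles.

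In this paper we prove statements that hold for all profiles. We first find the largest root mean square strength below which zero modes are guaranteed. It turns out that no profile is more harmful than the worse of the two in Refs.~\cite{menke,ardonne}. We then ask whether some arrangement of extensive gain and loss can keep the whole spectrum real. The answer is negative at any strength if $\Delta=T$ or $\mu=0$. For generic parameters it is negative at weak strength, where we bound the growth rate from below with the optimal power. In particular, the real spectrum of Ref.~\cite{yuce} is a finite size effect.

\section{Majorana Zero Energy Modes}

We consider the Hamiltonian
\begin{align}
H={}&\sum_{j=1}^{N-1}\left(-Ta_j^\dagger a_{j+1}+\Delta a_ja_{j+1}+{\rm h.c.}\right)\nonumber\\
&-\sum_{j=1}^N m_j\left(a_j^\dagger a_j-\tfrac12\right),\qquad m_j=\mu-ig_j,
\end{align}
with $T,\Delta>0$ and real $\mu$, $g_j$. It differs from that of Ref.~\cite{yuce} by the constant $\frac i2\sum_jg_j$, which vanishes for balanced profiles. Let $t_\pm=T\pm\Delta$, $\gamma_{j,A}=a_j^\dagger+a_j$ and $\gamma_{j,B}=i(a_j^\dagger-a_j)$. Then $H=\frac i2\sum_{jl}\gamma_{j,B}M_{jl}\gamma_{l,A}$, where
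\begin{equation}
(M\psi)_j=t_+\psi_{j+1}+m_j\psi_j+t_-\psi_{j-1}.
\end{equation}
Commutation with $H$ acts on the coefficients of $\sum_j(\psi_j\gamma_{j,A}+i\phi_j\gamma_{j,B})$ as the Bogoliubov-de Gennes matrix
\begin{equation}
\HH=\begin{pmatrix}0&M^{\rm t}\\M&0\end{pmatrix}=\HH_0+V,\qquad V_{jj}=-ig_j\sigma_x ,
\end{equation}
where ${\rm t}$ denotes the transpose. By the spectrum we always mean that of $\HH$. It is symmetric under $E\to-E$. The matrix $\HH_0$ is real and symmetric. In the infinite chain it has the Bloch form $\HH_0(k)=(\mu+2T\cos k)\sigma_x+2\Delta\sin k\,\sigma_y$ and energies $\pm\varepsilon(k)$, with
\begin{equation}\label{disp}
\varepsilon(k)^2=4t_+t_-\cos^2k+4\mu T\cos k+\mu^2+4\Delta^2 .
\end{equation}
We write $I=[E_-,E_+]$ for the range of $\varepsilon\ge0$.

A zero mode is a combination of Majorana operators, with square summable coefficients, that commutes with $H$. As usual for non-Hermitian chains, the coefficients may be complex. In this section $|\mu|<2T$, and we define
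\begin{equation}\label{gc}
g_c=2\min(T,\Delta)\sqrt{1-\frac{\mu^2}{4T^2}}\;.
\end{equation}

\emph{(A) The semi-infinite chain has an exponentially localized zero mode whenever}
\begin{equation}\label{rms}
\limsup_{n\to\infty}\frac1n\sum_{j=1}^ng_j^2<g_c^2 .
\end{equation}
\emph{No larger constant can replace $g_c$. If all $|g_j|\le g<g_c$, then a ring has a gap $|\re E|\ge\delta>0$ and an open chain has a pair of energies $\pm E_0$ with $|E_0|\le Ce^{-cN}$. The positive constants $\delta,c,C$ do not depend on the profile or on $N$.}

To prove this, we compare the chain with a Hermitian one at a different chemical potential $\mu'$. For complex numbers $u,v,u'$ define
\begin{align*}
\mu'&=\frac{\mu t_+t_-}{T^2},&R&=t_+t_-\left|u+\frac\mu Tv+u'\right|^2&&(\Delta\le T),\\
\mu'&=0,&R&=t_+|t_-|\,|u-u'|^2&&(\Delta>T).
\end{align*}
In both cases let $d^2=(\mu-\mu')^2+g_c^2$ and
\begin{equation*}
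Q(u,v)=2\min(T,\Delta)\left[t_+|u|^2+|t_-||v|^2+\mu'\re(\bar uv)\right].
\end{equation*}
Comparing coefficients gives the identity
\begin{align}\label{id}
&|t_+u+\mu'v+t_-u'|^2-d^2|v|^2\nonumber\\
&\qquad=R+Q(u,v)-Q(v,u').
\end{align}

The operator $\sum_j\psi_j\gamma_{j,A}$ commutes with $H$ if $M\psi=0$. We solve this recursion with $\psi_0=0$, $\psi_1=1$. For any solution, Eq.~(\ref{id}) and $R\ge0$ give
\begin{equation}\label{mono}
Q(\psi_{j+1},\psi_j)-Q(\psi_j,\psi_{j-1})\le(g_j^2-g_c^2)|\psi_j|^2 .
\end{equation}
If $\Delta\ne T$, then $Q$ is positive definite because $\mu'^2<4t_+|t_-|$. In a real basis orthonormal for $Q$, the transfer matrix of site $j$ has the form $A_0+ig_jA_1$ with real $A_0$ and real $A_1\neq0$. The squares of its singular values therefore add up to $\alpha+\beta g_j^2$ with $\beta>0$. The product of the singular values is $p=|t_-|/t_+<1$. Hence the logarithm of its norm is
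\begin{equation*}
\ell(g_j^2)=\frac12\ln p+\frac12\operatorname{arccosh}\frac{\alpha+\beta g_j^2}{2p}.
\end{equation*}
The function $\ell$ is concave and strictly increasing, and $\ell(g_c^2)\le0$ by Eq.~(\ref{mono}). For $\Delta=T$ the recursion is of first order, and $\ell=\frac12\ln[(\mu^2+g_j^2)/4T^2]$ has the same properties. Jensen's inequality now yields
\begin{equation}\label{decay}
|\psi_{n+1}|\le C\exp\Big[n\,\ell\Big(\frac1n\sum_{j=1}^ng_j^2\Big)\Big].
\end{equation}
This decays exponentially under condition (\ref{rms}). The mode at the right edge follows by reflecting the chain, which exchanges the roles of $M$ and $M^{\rm t}$.

Next let $|g_j|\le g<g_c$. Summing Eq.~(\ref{id}) around a ring shows that the Hermitian ring with chemical potential $\mu'$ has no energy in $(-d,d)$. Our ring differs from it by a matrix of norm at most $\sqrt{(\mu-\mu')^2+g^2}=d-\delta$, which defines $\delta>0$. Thus $\|(\HH_{\rm ring}-E)^{-1}\|\le(\delta-|\re E|)^{-1}$ for $|\re E|<\delta$.

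For the open chain consider
\begin{equation*}
D(E)=\frac{\det(\HH_{\rm open}-E)}{\det(\HH_{\rm ring}-E)}=\det[1+B(E)],
\end{equation*}
where $B=(\HH_{\rm ring}-E)^{-1}(\HH_{\rm open}-\HH_{\rm ring})$ has rank at most four. In the strip $|\re E|<\delta/2$ the function $D$ is analytic and uniformly bounded, and $|D(iY)|\ge1/2$ for a fixed large $Y$. At most four singular values of $1+B(0)$ exceed one. Applying this matrix to $(\psi,0)$ and using Eq.~(\ref{decay}) shows that one singular value, and hence $D(0)$, is exponentially small. Map the strip conformally onto a disc. By Jensen's formula, a fixed smaller disc containing the images of $0$ and $iY$ holds a bounded number of zeros $E_i$. Dividing them out and applying Harnack's inequality gives $|D(0)|\ge c\prod_i|E_i|$. One of the $E_i$ is therefore exponentially small.

It remains to show that $g_c$ is sharp. Let $g\ge g_c$ and $g_1=0$. For $j\ge2$ take $g_j=g$ if $\Delta\le T$ and $g_j=(-1)^jg$ if $\Delta>T$. These are the left halves of balanced $\mathcal{PT}$ symmetric profiles with $g_1=g_N=0$, the class considered in Ref.~\cite{yuce}. Note that $\psi_2/\psi_1=-\mu/t_+$ is real.

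For $\Delta<T$ the solution is a combination of $z_\pm^j$, where $t_+z_\pm+t_-/z_\pm=-m$, $m=\mu-ig$ and $z_+z_-=p$. The left side maps the circles $|z|=r\ge\sqrt p$ to growing confocal ellipses, with semiaxes $2T$ and $2\Delta$ at $r=1$. Since $m$ is on or outside this ellipse, $|z_+|\ge1$. Neither root is real, so $\psi_2/\psi_1\ne z_-$ and $\psi$ does not decay.

For $\Delta>T$ the transfer matrix in the variables $(\psi_{j+1},\sqrt p\,\psi_j)$ alternates between
\begin{equation*}
A=\begin{pmatrix}-m/t_+&\sqrt p\\ \sqrt p&0\end{pmatrix}
\end{equation*}
and $A^\dagger$. Since $|m|\ge2T=t_+(1-p)$, the matrix $A^\dagger A$ has trace at least $1+p^2$. Its determinant is $p^2$, so it has an eigenvalue $\ge1$. Its off-diagonal entries are not real, so the real initial vector is not an eigenvector. Again $\psi$ does not decay.

In both cases the solution $\phi_j=(t_+/t_-)^j\psi_j$ of $M^{\rm t}\phi=0$ does not decay either. For $\Delta=T$ and $m_1\neq0$ we have $\phi=0$ and $|\psi_{j+1}|\ge|\psi_j|>0$ for $j\ge2$. Only at $\mu=0$, $\Delta=T$ does the choice $g_1=0$ disconnect $\gamma_{1,A}$, and there we take $g_1=g$ instead. This proves (A). It also shows that the protection at arbitrary strength found in Ref.~\cite{yuce} occurs at no other point.

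\section{Complex Energies in the Bulk}

We now turn to the rest of the spectrum. Consider an infinite chain with a stationary profile, that is, one drawn from a translation invariant probability distribution with $|g_j|\le g$. Periodic, quasiperiodic and random profiles are included. General profiles are reduced to this case at the end. We write $\langle\cdot\rangle$ for the average, $s=\langle g_j^2\rangle$ for the mean square and $\tau(X)=\langle\tr X_{00}\rangle$ for the trace per site.

The logarithm of the determinant per site is $\LL(X)=\frac12\tau(\ln X^\dagger X)$. We use three standard facts about it \cite{fk,brown}. First, $\LL(XY)=\LL(X)+\LL(Y)$, $\LL$ is norm continuous at invertible operators, and $\LL(1+X)=\re\tau[\ln(1+X)]$ for $\|X\|<1$. Second, $\LL(X(z))$ is subharmonic if $X(z)$ is analytic. Third,
\begin{equation*}
\LL(\HH-z)=\int\ln|z-E|\,d\nu(E)
\end{equation*}
for a positive measure $\nu$ of mass two, supported in the spectrum and having moments $\tau(\HH^n)$. For a periodic profile $\nu$ is the usual density of Bloch energies. Let $\nu_0$ be the measure for $\HH_0$, and put
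\begin{align}
h(z)&=\LL(\HH-z)-\LL(\HH_0-z),\nonumber\\
\Gamma&=\frac12\int|\im E|\,d\nu(E).
\end{align}
We call $\Gamma$ the mean growth rate. It is a lower bound on the largest $\im E$ in the spectrum.

\emph{(B) If $\Delta=T$ or $\mu=0$, then $\Gamma>0$ for every stationary profile with $s>0$.}

\emph{(C) Let $|\mu|\ne2T$ and $|\mu|T\ne|T^2-\Delta^2|$. There are $g_*,c>0$, depending only on $T,\Delta,\mu$, such that every stationary profile with $g\le g_*$ obeys}
\begin{equation}\label{main}
\Gamma\ge c\,\langle g_j^2\rangle .
\end{equation}

Degenerate perturbation theory does not give (C), since its range of validity shrinks with the period of the profile. Both proofs use instead an imaginary gauge field \cite{hn},
\begin{equation*}
\HH^\kappa_{jl}=e^{\kappa(j-l)}\HH_{jl}.
\end{equation*}
The function $\LL(\HH^\kappa-E)$ is subharmonic in $\kappa$. It does not depend on $\im\kappa$, which is a unitary gauge transformation. It is therefore convex for real $\kappa$. This is Herman's subharmonicity argument \cite{herman}, and the same convexity underlies the amoeba formulation of non-Hermitian bands \cite{amoeba}. We combine it with sum rules whose weights are modeled on those of Killip and Simon for Hermitian Jacobi matrices \cite{ks}.

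Let $h_\kappa(E)=\LL(\HH^\kappa-E)-\LL(\HH_0^\kappa-E)$. By Jensen's formula, the second term is linear in $\kappa$ between the imaginary parts of the roots $k$ of $\varepsilon(k)^2=E^2$. On each such interval $h_\kappa$ is convex. We also note that the spectrum lies in $|\re E|\le E_+$, $|\im E|\le g$, because $\HH_0$ and $V$ are the Hermitian and anti-Hermitian parts of $\HH$.

\emph{Proof of (B).} Suppose first that exactly one of the two conditions holds, and let $E\in I$. All roots $k$ are then real, so $h_\kappa$ is convex on $[0,\infty)$. If $\mu=0$, the operator $e^{-\kappa}(\HH^\kappa-E)$ has an invertible limit that does not depend on the profile, and $h_\infty=0$. If $\Delta=T$, multiply the first block row and the second block column of $\HH^\kappa-E$ by $e^{-\kappa/2}$. The limit is off-diagonal, with blocks ${\rm diag}(m_j)$ and $2T$ times a shift. Thus $h_\infty=\langle\ln|m_j/\mu|\rangle\ge0$. A convex function with a finite limit at $+\infty$ is nonincreasing, so $h\ge0$ on $I$.

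We also have $\LL(\HH)=2\LL(M)$. The same argument with $\kappa\to-\infty$ gives $\LL(M)\ge\ln t_+$. For $\Delta=T$, the limit $\kappa\to+\infty$ gives $\LL(M)\ge\ln|\mu|$. The larger of these bounds is the value without gain and loss. Hence $h(0)\ge0$.

Assume now that $\Gamma=0$, so that $\nu$ is supported in $[-E_+,E_+]$. By symmetry, $h(\sqrt u)=\frac12\int\ln|u-E^2|\,d(\nu-\nu_0)$. Let a bar denote the average over $u$ with the arcsine distribution on $[E_-^2,E_+^2]$. Then
\begin{align}\label{sum}
&\overline{(1-E_-^2/u)\,h(\sqrt u)}+\frac{E_-}{E_+}h(0)\nonumber\\
&\qquad=\frac12\int F(E^2)\,d(\nu-\nu_0),\\
&F(v)=\overline{(1-E_-^2/u)\ln|u-v|}+\frac{E_-}{E_+}\ln v .\nonumber
\end{align}
The terms with $E_-$ are omitted if $E_-=0$. The average of $1/(u-v)$ is $[(E_-^2-v)(E_+^2-v)]^{-1/2}$ for $v<E_-^2$, and its principal value vanishes inside the interval. By partial fractions, $F$ is constant on $[E_-^2,E_+^2]$, while
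\begin{equation*}
F'(v)=\frac1v\sqrt{\frac{E_-^2-v}{E_+^2-v}}>0\qquad(0<v<E_-^2).
\end{equation*}
The right side of Eq.~(\ref{sum}) is thus at most zero, and the left side is at least zero. It follows that $\nu$ is supported in $\pm I$ and that $h=0$ almost everywhere on $I$. For $v\in[E_-^2,E_+^2]$ one has $\overline{(u-\bar u)\ln|u-v|}=\bar u-v$. Averaging $(u-\bar u)h(\sqrt u)$ therefore gives $\int E^2d(\nu-\nu_0)=0$. But
\begin{equation}\label{second}
\re\int E^2d(\nu-\nu_0)=\re\tau(\HH^2-\HH_0^2)=-2s,
\end{equation}
so $s=0$. If both $\mu=0$ and $\Delta=T$, then $E_\pm=2T$. The inequality $h(0)\ge0$ alone forces $\nu$ to be supported at $\pm2T$, and Eq.~(\ref{second}) applies again. This proves (B).

\emph{Proof of (C).} For general parameters, evanescent waves coexist with propagating ones and we cannot send $\kappa$ to infinity. We bound a weighted integral of $h$ from below and from above, and show that the two bounds conflict unless Eq.~(\ref{main}) holds. We use units with $T=1$ and take $g\le1/4$. The constants $c,C>0$ may change from line to line, but never depend on the profile.

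We first choose the weight. The assumptions give $0<E_-<E_+$. For $t_-\ne0$, the parabola (\ref{disp}) has its vertex at $\cos k=b=-\mu T/(2t_+t_-)$, and $|b|\ne1/2$. If $t_-=0$, $b=0$ or $|b|>1$, all critical points of $\varepsilon$ are nondegenerate and lie at the edges of $I$. We then set $\chi=1$.

If $0<|b|\le1$, the same is true except at one energy $E_*$. It is reached at $\cos k=\sgn b$ and at $\cos k=2b-\sgn b$. Since $b\ne0,\pm1/2$, the energies $\varepsilon(k)$ and $\varepsilon(k+\pi)$ never both equal $E_*$. We can therefore choose a smooth function $0\le\chi\le1$, zero near $E_*$ and one outside a small neighborhood of it, such that
\begin{equation}\label{cover}
\chi(\varepsilon(k))+\chi(\varepsilon(k+\pi))\ge1\quad\text{for all }k.
\end{equation}
The weight vanishes outside $I$, and on $I$ it is
\begin{equation*}
w(E)=\chi(E)\sqrt{(E_+-E)(E-E_-)} .
\end{equation*}

We begin with the lower bound. For $E\in I$, the roots of $\varepsilon(k)^2=E^2$ have $\cos k=c_1\in[-1,1]$ or, if $t_-\neq0$, $\cos k=2b-c_1$. A nonreal root can approach the real axis only as $E\to E_*$. Hence there is $\kappa_0>0$ such that no root has $0<|\im k|\le2\kappa_0$ when $E$ is in the support of $w$. For these $E$ and $\kappa\in[\kappa_0/2,2\kappa_0]$, the inverse of $\HH_0^\kappa-E$ is uniformly bounded. Its blocks at $j-l=n$ are $e^{\kappa n}K_n$, where
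\begin{equation*}
K_n(E)=\int_{\im k=\kappa_0}\frac{dk}{2\pi}\,e^{ikn}[\HH_0(k)-E]^{-1}.
\end{equation*}
The $K_n$ are real, because $\HH_0^\kappa$ is real.

For small $g$ we expand $h_\kappa=\LL[1+(\HH_0^\kappa-E)^{-1}V]$ in powers of $V$. The factors $e^{\kappa n}$ cancel in each trace. So $h_\kappa$ is constant near $\kappa_0$, and since it is convex on $[0,2\kappa_0]$, we get $h\ge h_{\kappa_0}$. The first order term is imaginary and drops out. The term of order $n\ge3$ is at most $C^ng^{n-2}s$, by the Cauchy-Schwarz inequality for $\tau$. Therefore
\begin{equation}\label{low}
h(E)\ge\frac12\sum_n\langle g_0g_n\rangle\tr(K_n\sigma_xK_{-n}\sigma_x)-Cgs .
\end{equation}

For the upper bound let $W(z)=\int w(E)\ln|z-E|\,dE$, with $z=x+iy$. The weight is H\"older continuous with exponent $1/2$. By the Plemelj-Privalov theorem, $W$ is Lipschitz in the plane and $W'$ is H\"older continuous with exponent $1/2$ on the real axis. On that axis $W$ is smooth, except at those edges of $I$ where $\chi=1$. Near them it differs by a smooth function from the potential of the semicircle $\sqrt{(E_+-E)(E-E_-)}$. That potential equals a quadratic polynomial on $I$ and lies below this polynomial outside $I$. Adding the difference near these edges, and cutting off at large $|x|$, we obtain a smooth function $\tilde W$ of compact support with
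\begin{equation*}
\tilde W=W\ \text{on }\pm I,\qquad\tilde W\ge W\ \text{on }[-E_+,E_+].
\end{equation*}
In the manner of Helffer and Sj\"ostrand \cite{hs}, extend it to the plane as
\begin{equation*}
\Phi(z)=\zeta(y)\Big[\tilde W(x)-\frac{y^2}2\tilde W''(x)+\frac{y^4}{24}\tilde W''''(x)\Big],
\end{equation*}
where $\zeta$ is a smooth even cutoff equal to one near zero. Then $\nabla^2\Phi=O(y^4)$. Also $W\le\Phi+C|y|$ on the support of $\nu$, and $W=\Phi$ on that of $\nu_0$. Using $\int wh\,dE=\int Wd(\nu-\nu_0)$ and $\nabla^2h=2\pi(\nu-\nu_0)$, we find
\begin{equation}\label{up}
\int wh\,dE\le\frac1{2\pi}\int h\,\nabla^2\Phi\,d^2z+C\Gamma .
\end{equation}

To evaluate the right side, put $G=(\HH_0-z)^{-1}$ and write $h=h^{(1)}+h^{(2)}+r$ for $y\neq0$. Here $h^{(1)}=\re\tau(GV)$ and
\begin{align*}
h^{(2)}&=-\frac12\re\tau(GVGV)=\frac12\sum_n\langle g_0g_n\rangle\re f_n(z),\\
f_n&=\tr(G_n\sigma_xG_{-n}\sigma_x),
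\end{align*}
where $G_n$ is the block of $G$ at $j-l=n$. The term $h^{(1)}$ is odd in $y$ and does not contribute to Eq.~(\ref{up}). For $|y|\ge2g$ the power series gives $|r|\le2gs/|y|^3$.

Closer to the real axis the series may diverge. However, $\ln t\le t-1$ gives $h\le h^{(1)}+s/y^2$ for all $y\neq0$. Since $|h^{(2)}|\le s/y^2$, we have $r\le2s/y^2$. Moreover $r$ is subharmonic in each half plane. For $0<y<2g$ this implies
\begin{equation*}
\frac1\pi\int\frac{(1-y)\,r(x+iy)}{x^2+(1-y)^2}\,dx\ge r(i)\ge-2gs .
\end{equation*}
The two inequalities together bound $\int|r|\,dx$ over any fixed interval by $Cs/y^2\le2Cgs/y^3$. The lower half plane is treated in the same way. As $\nabla^2\Phi=O(y^4)$, the remainder $r$ contributes at most $Cgs$ to Eq.~(\ref{up}).

Combining Eqs.~(\ref{low}) and (\ref{up}), we arrive at
\begin{equation}\label{comb}
C(\Gamma+gs)\ge\sum_n\langle g_0g_n\rangle J_n ,
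\end{equation}
where
\begin{align}\label{J}
J_n={}&\frac12\int w\tr(K_n\sigma_xK_{-n}\sigma_x)\,dE\nonumber\\
&-\frac1{4\pi}\int\re f_n\,\nabla^2\Phi\,d^2z .
\end{align}
The numbers $J_n$ do not involve the profile. They are absolutely summable, because $\sum_n\|e^{\kappa_0n}K_n\|^2\le C$ and $\sum_n\|G_n\|^2\le2/y^2$. Thus $J(q)=\sum_nJ_ne^{iqn}$ is continuous. We will show that it is strictly positive.

Let $P(k)$ be the projector on the positive band. Moving the contour for $G_n$ up to $\im k=\kappa_0$ gives, for $w(E)>0$,
\begin{equation}\label{res}
G_n(E+i0)=K_n+iX_n,\quad X_n=\sum_k\frac{e^{ikn}P(k)}{\varepsilon'(k)} .
\end{equation}
The sum runs over real $k$ with $\varepsilon(k)=E$ and $\varepsilon'(k)>0$. The same residue formula at $E+i\eta$ gives $\|G_n\|^2\le C_n/[(E_+-E)(E-E_-)]$ on the support of $w$, uniformly for small $\eta>0$. Here we used that the critical points involved are nondegenerate.

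We claim that
\begin{equation}\label{bv}
\frac1{2\pi}\int\re f_n\,\nabla^2\Phi\,d^2z=\int w\re f_n(E+i0)\,dE .
\end{equation}
To see this, write $G_n(z)=\int d\rho_n(E)/(E-z)$, where the matrix measure $\rho_n$ is real and dominated by $\nu_0$. Integrate $\re f_n$ against a real density in the plane whose logarithmic potential on the real axis is $\varphi$. By partial fractions, the result is
\begin{equation*}
-\iint\frac{\varphi'(E)-\varphi'(E')}{E-E'}\tr[d\rho_n(E)\sigma_x\,d\rho_{-n}(E')\sigma_x].
\end{equation*}
For the density $\nabla^2\Phi/2\pi$ we have $\varphi'=W'$ on $\pm I$. For the density $w(x)\delta(y-\eta)$, the function $\varphi'$ is a Poisson average of $W'$ and tends to $W'$ as $\eta\to0$. Its difference quotient is bounded by $C|E-E'|^{-1/2}$, uniformly in $\eta$. This bound is integrable where $\nu_0$ has at most inverse square root singularities, which is everywhere except possibly at $\pm E_*$. When $E$ and $E'$ are both near $E_*$ or both near $-E_*$, the quotient is bounded, since $w$ vanishes there. Dominated convergence, in the double integral and in $\int w\re f_n(E+i\eta)\,dE$, proves Eq.~(\ref{bv}).

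We have $G_{-n}=G_n^{\rm t}$ and $X_{-n}=X_n^\dagger$. So Eq.~(\ref{res}) gives $K_{-n}=K_n^{\rm t}-2\im X_n^{\rm t}$, with the imaginary part taken entry by entry. Expanding $f_n=\tr(G_n\sigma_xG_n^{\rm t}\sigma_x)$, we obtain
\begin{equation*}
\re f_n=\tr(K_n\sigma_xK_{-n}\sigma_x)-\re\tr(X_n\sigma_xX_n^{\rm t}\sigma_x).
\end{equation*}
The terms with $K_n$, which contain all evanescent waves, therefore cancel in Eq.~(\ref{J}). Using $\sigma_xP(k)^{\rm t}\sigma_x=P(k)$, we are left with
\begin{equation*}
J_n=\frac12\int w\sum_{k,k'}\frac{\tr[P(k)P(k')]}{\varepsilon'(k)\varepsilon'(k')}\cos[(k+k')n]\,dE .
\end{equation*}
Each term describes backscattering from $k$ to $-k'$ and has a nonnegative coefficient. Thus $J(q)\,dq/2\pi$ is a sum of positive measures. Keeping only $k=k'$, where the trace equals one, and putting $q=2k$, we get for almost all $k$
\begin{equation*}
J(2k)\ge\frac\pi4\left[\frac{w(\varepsilon(k))}{|\varepsilon'(k)|}+\frac{w(\varepsilon(k+\pi))}{|\varepsilon'(k+\pi)|}\right].
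\end{equation*}
A smooth periodic function with range $I$ obeys $\varepsilon'^2\le C(E_+-\varepsilon)(\varepsilon-E_-)$. So Eq.~(\ref{cover}) and continuity give $J(q)\ge c$ for all $q$.

Finally, the $\langle g_0g_n\rangle$ are the Fourier coefficients of the power spectrum, a positive measure of mass $s$. The right side of Eq.~(\ref{comb}) is thus at least $cs$. For small $g_*$ this dominates the term $Cgs$, and (C) follows.

Stationarity can now be dropped. Take any bounded profile whose mean square tends to $s$ along a sequence of growing intervals. Averaging over the translations in these intervals and passing to a weak limit gives a stationary profile with the same $s$. Any bound $\|(\HH-z)\psi\|\ge c\|\psi\|$ on finitely supported vectors passes to this limit. It holds for the adjoint too, since $\HH^\dagger$ is the complex conjugate of $\HH$. Hence $\nu$ is supported in the spectrum of the original chain. Under the conditions of (B) or (C), that spectrum is not real if $s>0$.

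The same argument applies to open chains of growing length. A bound $\|e^{-i\HH t}\|\le Ce^{\lambda|t|}$ that is uniform in $N$ controls the resolvent for $|\im z|>\lambda$, and so requires $\lambda\ge\Gamma$.

We end with the alternating profile $g_j=(-1)^jg$. It couples $k$ to $k+\pi$, and squaring the resulting $4\times4$ matrix gives
\begin{align}\label{alt}
E^2={}&\mu^2+4T^2\cos^2k+4\Delta^2\sin^2k-g^2\nonumber\\
&\pm2\sqrt{4\mu^2T^2\cos^2k-g^2(\mu^2+4\Delta^2\sin^2k)}\,.
\end{align}
For $0<|\mu|\ne2T$ and small $g$, the energies are complex only where $\cos k=O(g)$. Since $|\im E|\le g$, we have $\Gamma=O(g^2)$. The power in Eq.~(\ref{main}) is therefore optimal.

For any parameters and any $g>0$, one branch of Eq.~(\ref{alt}) behaves as $E_1+ig+O((k-\pi/2)^2)$, where $E_1=\sqrt{\mu^2+4\Delta^2}$. At $z=E_1+i(g+\eta)$ and small $\eta>0$ this gives
\begin{equation*}
\im\int\frac{d\nu(E)}{E-z}\ge\int\frac{\eta\,d\nu(E)}{|E-z|^2}\ge c'\eta^{-1/2}
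\end{equation*}
with $c'>0$ independent of $\eta$. Now take the open chain of Ref.~\cite{yuce}, with $g_1=g_N=0$. Its moments per site converge to those of $\nu$. By Vitali's theorem, $N^{-1}\tr(\HH-z)^{-1}$ converges to $\int d\nu/(E-z)$ for $\im z>g$. If all eigenvalues had $\im E\le g'<g$ for arbitrarily large $N$, this limit would be bounded by $2/(g-g')$, a contradiction. So the largest growth rate tends to $g$ as $N\to\infty$. The real spectrum seen at $N=12$ is lost in every sufficiently long chain.

In summary, Majorana zero modes require neither $\mathcal{PT}$ symmetry nor a vanishing chemical potential. They survive every profile whose root mean square is below the sharp threshold (\ref{gc}). The bulk spectrum, in contrast, cannot be kept real by any arrangement of extensive gain and loss. We have proved this at all strengths for $\Delta=T$ or $\mu=0$, and at weak strength, with the bound (\ref{main}), off the surfaces $|\mu|=2T$ and $|\mu|T=|T^2-\Delta^2|$. For general profiles with $\Delta\ne T$ and $\mu\ne0$, these two surfaces and the range $g>g_*$ remain open.

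\end{document}
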